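\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\title[Forbidden differences of prime-power tiles]{Forbidden differences in tilings\\
by integer sets of prime-power cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a set of $p^k$ integers that tiles $\Z$, with $p$ prime.
Hu, Wang, Wang and Zhu found the fundamental periods of the tilings of $A$,
classified these tilings, and determined which other tiles share them.
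We derive all three results from one elementary argument. If a point of
$A$ can be moved without creating an overlap, then the displacement is a
period of the tiling, and the Chinese remainder theorem supplies such
moves. This shows that the tilings are exactly the periodic sets of density
$p^{-k}$ whose differences avoid an explicit set. Roots of unity are used
only for the assertions that mention cyclotomic polynomials.
\end{abstract}
\maketitle

\section{Introduction}

A set $T\subset\Z$ is a \emph{tiling} of a finite set $A\subset\Z$ if
$A\oplus T=\Z$, that is, if each integer equals $a+t$ for exactly one pair
$(a,t)\in A\times T$. In this case $A$ is a \emph{tile}. We give a short
common proof of the three main theorems of Hu--Wang--Wang--Zhu \cite{HWWZ}
on tiles of prime-power cardinality.

Fix a prime $p$, an integer $k\geq1$, and a tile $A$ with $|A|=p^k$,
normalized by $\min A=0$. Let $v$ be the $p$-adic valuation, with
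$v(0)=\infty$. A \emph{difference} of a set $U$ is an element of $U-U$.
By Newman's theorem \cite{Newman}, reproved in Remark~\ref{rem:newman},
the nonzero differences of $A$ have exactly $k$ valuations,
\begin{equation}\label{eq:levels}
\nu_1-1<\cdots<\nu_k-1.
\end{equation}
Put $Q_i=p^{\nu_i-1}$, and let $g_i$ be the greatest common divisor of the
differences of $A$ that are divisible by $Q_i$. In the notation of
\cite{HWWZ},
\[
\Delta_i=g_i/Q_i,\qquad n=\nu_k,\qquad P=p^n,\qquad D=\Delta_k.
\]
By definition $v(g_i)=\nu_i-1$ and $g_i\mid g_{i+1}$. Hence
\begin{equation}\label{eq:chain}
p\nmid\Delta_i,\qquad \Delta_i\mid\Delta_{i+1},\qquad
pg_i\mid g_{i+1},\qquad pg_k=PD.
\end{equation}

The first theorem concerns the \emph{fundamental period}
$\operatorname{per}(T)$, the least $N\geq1$ with $T+N=T$.
Let $A(x)=\sum_{a\in A}x^a$, and let $\Phi_M$ be the $M$th cyclotomic
polynomial.

\begin{theorem}[{\cite[Theorem~1.1]{HWWZ}}]\label{thm:periods}
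All tilings of $A$ are periodic, and
\[
\{\operatorname{per}(T):A\oplus T=\Z\}
=\{Pd:d\mid D\}=\{M\geq1:P\mid M,\ \Phi_M(x)\mid A(x)\}.
\]
Thus the maximum and the least common multiple of the fundamental periods
both equal $PD$.
\end{theorem}

The second theorem describes the tilings with period $Pd$, where
$d\mid D$. Write $\Z_N=\Z/N\Z$ and identify $\Z_{Pd}$ with
$\Z_P\times\Z_d$ by the Chinese remainder theorem (CRT).
A set $B\subset\Z_{Pd}$ has inverse image $B+Pd\Z$ in $\Z$ and fibres
\[
C_y=\{x\in\Z_P:(x,y)\in B\}\qquad(y\in\Z_d).
\]
Put $d_i=\gcd(d,\Delta_i)$. Let $\overline A$ be the image of $A$ in
$\Z_P$, and let $\pi_i$ denote reduction modulo $p^{\nu_i}$.

\begin{theorem}[{\cite[Theorem~1.2]{HWWZ}}]\label{thm:classification}
For $d\mid D$ and $B\subset\Z_{Pd}$, the set $B+Pd\Z$ is a tiling of $A$
exactly when
\begin{align}
\overline A\oplus C_y&=\Z_P
&&\text{for all }y\in\Z_d,\label{eq:fibre}\\
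\pi_i(C_y)&=\pi_i(C_z)
&&\text{whenever }1\leq i\leq k\text{ and }y\equiv z\pmod{d_i}.
\label{eq:compatible}
\end{align}
Only the indices $i<k$ with $d_i<d_{i+1}$ are needed in
\eqref{eq:compatible}. The fundamental period of this tiling is
$Pd/|H_B|$, where $H_B=\{h\in\Z_d:C_{y+h}=C_y\text{ for all }y\}$.
\end{theorem}

The third theorem describes the tiles that are \emph{tiling-equivalent}
to $A$, meaning that their tilings are exactly those of $A$.

\begin{theorem}[{\cite[Theorem~1.3]{HWWZ}}]\label{thm:canonical}
A tile is tiling-equivalent to $A$ if and only if it has $p^k$ elements
and the same numbers $\nu_i$ and $\Delta_i$. One such tile is
$A^*=\bigoplus_{i=1}^k g_i\{0,\ldots,p-1\}$. It satisfies
\[
A^*(x)=\prod_{i=1}^k\Phi_p(x^{g_i})\mid A(x),\qquad
(p-1)\sum_{i=1}^k g_i\leq\operatorname{diam}(A),
\]
with equality if and only if $A=A^*$. Hence $A^*$ is the only normalized
tile of least diameter in the class of $A$.
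\end{theorem}

We deduce these theorems from one criterion. Define
\begin{equation}\label{eq:F}
\F=\bigcup_{i=1}^k\bigl(g_i\Z\setminus pg_i\Z\bigr)
=\bigcup_{i=1}^k\{w\in\Z:v(w)=\nu_i-1,\ \Delta_i\mid w\}.
\end{equation}
This set contains every nonzero difference of $A$.

\begin{theorem}\label{thm:criterion}
A set $T\subset\Z$ is a tiling of $A$ if and only if it is periodic, has
density $p^{-k}$, and has no difference in $\F$. In that case $T+PD=T$.
\end{theorem}

The only earlier proofs of Theorems~\ref{thm:periods}--\ref{thm:canonical}
that we know are those in \cite{HWWZ}, which use a different method for
each theorem. The period $PD$ comes from a calculation in cyclotomic
fields and a divisibility argument for mask polynomials, starting from the
periodicity of tilings and results of Coven--Meyerowitz \cite{CM}.
The classification then requires an induction across the fibres. The
converse part of Theorem~\ref{thm:canonical} requires a parametrization
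and an exact count of all tilings. Here one replacement argument,
Proposition~\ref{prop:move}, does the work of the first two methods, and
periodicity is one of its conclusions. The count is unnecessary because
$\F$ can be read directly from the tilings.

Two parts of Theorem~\ref{thm:criterion} are older. For $k=1$, the period
is given by Szegedy's argument for tiles of prime size \cite{Szegedy}; see
also \cite[Theorem~16]{HorakKim}. The exclusion of $g_1\Z\setminus pg_1\Z$
is essentially \cite[Theorem~3]{Tijdeman}. Like \cite{HWWZ}, we begin with
Tijdeman's dilation theorem and a form of Sands' divisor exclusion
\cite{Sands}. Replacing a factor is a classical device in the
factorization of abelian groups \cite{SzaboSands}, and using excluded
differences to decide which translate covers a point is the idea behind
the saturating sets of {\L}aba--Londner \cite{LabaLondner}. We retain two
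easy steps from \cite{HWWZ}: Lemma~\ref{lem:mask} and the example of a
tiling with fundamental period $Pd$. All the tiling results that we use
are proved below.

Section~\ref{sec:prelim} contains the standard lemmas, and
Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion}.
Theorems~\ref{thm:periods}, \ref{thm:classification} and
\ref{thm:canonical} follow in Sections~\ref{sec:periods},
\ref{sec:fibres} and \ref{sec:canonical}.

\section{Preliminary lemmas}\label{sec:prelim}

The first lemma is the dilation theorem \cite[Theorem~1]{Tijdeman}, with
the usual Frobenius proof; compare \cite[Lemma~3.1]{CM} and
\cite[Lemma~3.1]{GreenfeldTao}.

\begin{lemma}\label{lem:dilation}
If $A\oplus T=\Z$, then $\lambda A\oplus T=\Z$ for every $\lambda\geq1$
prime to $p$.
\end{lemma}

\begin{proof}
By iteration we may assume that $\lambda$ is a prime $q\neq p$.
The convolution $f=1_{qA}*1_T$ satisfies
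$f\equiv1_A^{*q}*1_T=|A|^{q-1}\equiv1\pmod q$, so $f\geq1$ everywhere.
Since $1_A*f=1_{qA}*1=|A|$, it follows that $f=1$.
\end{proof}

From now on, let $m$ be the least common multiple of the numbers
$|\delta|/p^{v(\delta)}$ over all nonzero differences $\delta$ of $A$.
Then $p\nmid m$, and each $\Delta_i$ divides $m$.

\begin{lemma}\label{lem:exclusion}
Let $T$ be a tiling and $\delta$ a nonzero difference of $A$. Let
$S=T+mQ\Z$, where $Q$ is an integer, possibly zero, with $v(Q)>v(\delta)$.
If
\[
v(w)=v(\delta)\qquad\text{and}\qquad w\equiv0\text{ or }\delta\pmod m,
\]
then $w\notin S-S$.
\end{lemma}

\begin{proof}
Adding a multiple of $mQ$ to $w$ preserves both hypotheses, so it is
enough to show that $w\notin T-T$. The number $\delta/p^{v(\delta)}$
divides $\delta$ and $m$, and therefore $w$. Thus $w=\lambda\delta$ with
$p\nmid\lambda$. As $w$ is a nonzero difference of $|\lambda|A$,
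Lemma~\ref{lem:dilation} shows that it is not a difference of $T$.
\end{proof}

The \emph{digit at position $j$} of an integer is the coefficient of
$p^{j-1}$ in its $p$-adic expansion. Elements of $\Z_P$ have digits at
positions $1,\ldots,n$. Two numbers \emph{split at $j$} if $j$ is the first
position where their digits differ, that is, if their difference has
valuation $j-1$.

\begin{remark}\label{rem:newman}
The two lemmas do not use \eqref{eq:levels}, and they imply it. Suppose
that the nonzero differences of $A$ have $h$ valuations $e_1,\ldots,e_h$.
An element of $A$ is determined by its digits at the positions $e_j+1$,
so $p^k\leq p^h$. The set $W=\bigoplus_j mp^{e_j}\{0,\ldots,p-1\}$
satisfies $1_W*1_T\leq1$ by Lemma~\ref{lem:exclusion} with $Q=0$.
Convolving with $1_A$ gives $p^h\leq p^k$.
\end{remark}

The last lemma is needed only for the assertions about $A(x)$.

\begin{lemma}\label{lem:mask}
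For each $i$, the polynomial $\Phi_p(x^{g_i})$ divides $A(x)$.
\end{lemma}

\begin{proof}
Reading the digits at $\nu_1,\ldots,\nu_k$ maps $A$ injectively, hence
bijectively, to $\{0,\ldots,p-1\}^k$. Two elements of $A$ are congruent
modulo $g_i$ exactly when the first $i-1$ of these digits agree.
Within a class of $A$ modulo $g_i$, all values of the digit at $\nu_i$
therefore occur equally often. This digit distinguishes the $p$ subclasses
modulo $pg_i$. So each class contributes zero to $A(\zeta)$ whenever
$\zeta^{g_i}$ has order $p$.
\end{proof}

\section{Forbidden differences}\label{sec:criterion}

We view a tiling as a partition of $\Z$ into the sets $c+T$ with $c\in A$.
If $b+T$ misses all of these except $a+T$, then $b+T\subset a+T$.

\begin{example}
Let $T$ be any tiling of $A=\{0,3,10,13\}$, the running example of
\cite{HWWZ}. For $b=220$ and for $b=-200$, the numbers $b-3$, $b-10$ and
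$b-13$ are odd multiples of the differences $7$, $10$ and $3$,
respectively. By Lemma~\ref{lem:dilation}, $b+T$ misses $3+T$, $10+T$ and
$13+T$. Hence $T+220\subset T$ and $T-200\subset T$, so $T$ has period $20$.
\end{example}

In general we find $b$ by means of an integer $\varepsilon$ with
\begin{equation}\label{eq:epsilon}
\varepsilon\equiv0\pmod p,\qquad\varepsilon\equiv1\pmod m.
\end{equation}
Set $Q_{k+1}=g_{k+1}=0$.

\begin{proposition}\label{prop:move}
If $T$ is a tiling of $A$ and $1\leq i\leq k$, then $S_i=T+mQ_{i+1}\Z$ has
period $pg_i$.
\end{proposition}

\begin{proof}
We use descending induction on $i$. Write $S=S_i$ and $R=p^{\nu_i}$.
First, $S+g_{i+1}=S$. This is trivial for $i=k$. For $i<k$, the set
$S=S_{i+1}+mQ_{i+1}\Z$ has the periods $pg_{i+1}$ and $mQ_{i+1}$, whose
greatest common divisor is $g_{i+1}$. Every difference of $A$ divisible by
$R$ is a multiple of $g_{i+1}$. Thus, for $c\in A$, the set $c+S$ depends
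only on $c$ modulo $R$. These sets cover $\Z$, since $T\subset S$.

Let $a,a'\in A$, with $\delta=a'-a$ of valuation $\nu_i-1$, and put
$b=a+\varepsilon\delta$. Then
\[
b\equiv a\pmod R,\qquad b\equiv a'\pmod m.
\]
We claim that $b+S$ misses $c+S$ for every $c\in A$ with
$c\not\equiv a\pmod R$.

If $c\equiv a'\pmod R$, we may take $c=a'$. Then
\[
v(b-c)=v(\delta),\qquad b-c\equiv0\pmod m.
\]
Otherwise $v(a-c)$ and $v(a'-c)$ are both at most $\nu_i-1$, and they are
equal because $a\equiv a'\pmod{p^{\nu_i-1}}$. Then
\[
v(b-c)=v(a'-c),\qquad b-c\equiv a'-c\pmod m.
\]
In both cases Lemma~\ref{lem:exclusion} gives $b-c\notin S-S$, which is
the claim.

It follows that $b+S\subset a+S$, or $S+\varepsilon\delta\subset S$.
Interchanging $a$ and $a'$ gives equality. We may also use
$\varepsilon+pm$ in place of $\varepsilon$, and
$\gcd(\varepsilon,pm)=p$. Therefore $S+p\delta=S$. The same holds for
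differences $\delta$ of $A$ of larger valuation, as they are multiples of
$g_{i+1}$. The greatest common divisor of all these numbers $p\delta$ is
$pg_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $T$ be a tiling. Then $T=S_k$ has period $pg_k=PD$, and its density is
$p^{-k}$ because $p^k$ of its translates partition $\Z$. Suppose that
$w\in T-T$ lies in $g_i\Z\setminus pg_i\Z$. Since $pg_i\mid\varepsilon w$,
Proposition~\ref{prop:move} gives $(1-\varepsilon)w\in S_i-S_i$. This
number is a multiple of $m$ of valuation $\nu_i-1$, contrary to
Lemma~\ref{lem:exclusion}.

Conversely, let $T$ have the three stated properties. The nonzero
differences of $A$ lie in $\F$, so the sets $a+T$ with $a\in A$ are
disjoint. Their union is periodic of density $1$, so it is $\Z$.
\end{proof}

\section{The fundamental periods}\label{sec:periods}

The upper bound on periods is already part of Theorem~\ref{thm:criterion}.
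It remains to see which divisors of $PD$ occur.

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
The fundamental period of a tiling $T$ divides $PD$. It does not divide
$PD/p=g_k$, since $g_k\notin T-T$. So it equals $Pd$ for some $d\mid D$.

Given $d\mid D$, let $T$ consist of the integers whose residue modulo $Pd$
lies in $[0,Q_kd)$ and whose digits at $\nu_1,\ldots,\nu_{k-1}$ vanish.
The digit conditions depend only on the residue modulo $Q_k$, so $T$ has
period $Pd$ and density $p^{-k}$. No difference of $T$ has valuation
$\nu_i-1$ with $i<k$. A difference divisible by $g_k$ is divisible by
$Q_kd$, hence by $Pd$, and so has valuation at least $n$.
By Theorem~\ref{thm:criterion}, $T$ is a tiling. It contains $0$ and misses
$[Pd/2,Pd)$, so no proper divisor of $Pd$ is a period.

We turn to the second equality. If $\zeta$ has order $Pd$ with $d\mid D$,
then $\zeta^{g_k}$ has order $p$. Thus $\Phi_{Pd}(x)\mid A(x)$ by
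Lemma~\ref{lem:mask}. Conversely, let $\Phi_M(x)\mid A(x)$, where
$M=p^\alpha r$, $\alpha\geq n$ and $p\nmid r$. Fix $a\in A$ and a root of
unity $\eta$ of order $r$. For every $\xi$ of order $p^\alpha$ we have
$(\xi\eta)^{-a}A(\xi\eta)=0$. Hence this expression has the same sum over
the $p^{\alpha-1}$th roots of unity $\xi$ as over the $p^\alpha$th roots.
The elements of $A$ are distinct modulo $p^\alpha$, so this says that
\[
p^{\alpha-1}\sum_{\substack{c\in A\\ p^{\alpha-1}\mid c-a}}\eta^{c-a}
=p^\alpha.
\]
The sum has at most $p$ terms. It must therefore have exactly $p$ terms,
all equal to $1$. The first fact gives $\alpha=n$. Since $a$ is arbitrary,
the second gives $r\mid g_k$, and so $r\mid D$.
\end{proof}

\section{The CRT fibres}\label{sec:fibres}

The classification is Theorem~\ref{thm:criterion} written in CRT
coordinates. Call the $n-k$ positions in
$\{1,\ldots,n\}\setminus\{\nu_1,\ldots,\nu_k\}$ \emph{free}.

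\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The differences between integer lifts of $(x,y),(x',z)\in B$ form a class
modulo $Pd$. They have valuation $\nu_i-1$ exactly when $x$ and $x'$ split
at $\nu_i$. Since $\gcd(Pd,\Delta_i)=d_i$, one of them is divisible by
$\Delta_i$ exactly when $y\equiv z\pmod{d_i}$. By
Theorem~\ref{thm:criterion}, $B+Pd\Z$ is thus a tiling if and only if
$|B|=p^{n-k}d$ and, for every $i$,
\begin{equation}\label{eq:split}
y\equiv z\pmod{d_i}\quad\Longrightarrow\quad
\text{no $x\in C_y$ and $x'\in C_z$ split at $\nu_i$}.
\end{equation}
For $d=1$, this says that $\overline A\oplus C=\Z_P$ if and only if
$|C|=p^{n-k}$ and the elements of $C$ split only at free positions.

Let $B+Pd\Z$ be a tiling. By \eqref{eq:split} with $y=z$, an element of
$C_y$ is determined by its free digits. As $|B|=p^{n-k}d$, each string of
free digits occurs exactly once in each fibre. This proves
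\eqref{eq:fibre}. Now let $y\equiv z\pmod{d_i}$ and $x\in C_y$, and take
$x'\in C_z$ with the same free digits as $x$. For $h\leq i$ we have
$d_h\mid d_i$, so $x$ and $x'$ do not split at $\nu_h$. Hence
$\pi_i(x)=\pi_i(x')$, and \eqref{eq:compatible} follows by symmetry.

Conversely, assume \eqref{eq:fibre} and \eqref{eq:compatible}. Then
$|B|=p^{n-k}d$. If $x,x'$ violate \eqref{eq:split}, choose $x''\in C_y$
with $\pi_i(x'')=\pi_i(x')$. The elements $x,x''$ of $C_y$ split at
$\nu_i$, contrary to \eqref{eq:fibre}.

Condition \eqref{eq:compatible} is trivial for $i=k$, since $d_k=d$.
If $d_i=d_{i+1}$, the condition for $i$ follows from that for $i+1$.
Finally, all periods of a tiling are multiples of $P$, so the stabilizer
of $B$ in $\Z_P\times\Z_d$ is $\{0\}\times H_B$. The fundamental period is
the index $Pd/|H_B|$ of this subgroup.
\end{proof}

\section{The canonical tile}\label{sec:canonical}

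We recover the numbers $g_i$ from the tilings by showing that $\F$
consists of all the integers that are a difference of no tiling.

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
By Theorem~\ref{thm:criterion}, tiles with $p^k$ elements and the same
$g_1,\ldots,g_k$ are tiling-equivalent. If the coefficients of two sums in
the definition of $A^*$ first differ at index $i$, then the difference of
the sums lies in $g_i\Z\setminus pg_i\Z$, by \eqref{eq:chain}. So $A^*$ has
$p^k$ elements, and its nonzero differences lie in $\F$ and include each
$g_i$. The last paragraph of Section~\ref{sec:criterion} now applies to
$A^*$ and any tiling of $A$. Thus $A^*$ is a tile with the same $g_i$, and
it is tiling-equivalent to $A$.

For the converse, we first show that
\begin{equation}\label{eq:recover}
\Z\setminus\F=\bigcup_{A\oplus T=\Z}(T-T).
\end{equation}
Theorem~\ref{thm:criterion} gives the inclusion $\supset$. For the other we
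use the classical construction of factorizations from a chain of
subgroups. Put $L_1=\Z$ and $L_{i+1}=pg_i\Z$, and let $R_i\ni0$ be any set
of representatives for $L_i/g_i\Z$. Then
$L_i=R_i\oplus g_i\{0,\ldots,p-1\}\oplus L_{i+1}$, so
\[
T=R_1\oplus\cdots\oplus R_k\oplus L_{k+1}
\]
is a tiling of $A^*$, and hence of $A$. An integer $w\notin\F$ lies in
$L_{k+1}$ or in some $L_i\setminus g_i\Z$. In the latter case choose $R_i$
to contain $w$. In both cases $0,w\in T$, which proves \eqref{eq:recover}.

A tile that is tiling-equivalent to $A$ has a tiling of density $p^{-k}$,
so it has $p^k$ elements. By \eqref{eq:recover}, it has the same set $\F$.
This set determines the data: its valuations are the numbers $\nu_i-1$,
and $g_i$ is its least positive element of valuation $\nu_i-1$.

Finally, the order of each root of $\Phi_p(x^{g_i})$ has valuation $\nu_i$.
These $k$ monic polynomials are therefore pairwise coprime, and their
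product $A^*(x)$ divides $A(x)$ in $\Z[x]$ by Lemma~\ref{lem:mask}.
The diameter bound is the inequality $\deg A^*(x)\leq\deg A(x)$. Both
polynomials are monic, so equality holds exactly when $A=A^*$. The same
argument applies to every normalized tile in the class, with the same
$A^*$, and this gives the last assertion.
\end{proof}

\subsection*{Declaration of AI use}
This paper was written by Claude, an AI system made by Anthropic.

\end{document}
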